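\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Spatial growth of the stochastic heat equation]{On the spatial growth of the stochastic heat equation, without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conus, Joseph and Khoshnevisan on the growth of $\sup_{|x|\le R}u_t(x)$, where $u$ solves $\partial_tu=\frac\varkappa2\partial_{xx}u+\sigma(u)\partial_{xt}W$ and $\sigma$ is Lipschitz, positive, and bounded below or slowly decaying. The proof consists of one application of It\^o's formula and one variance computation, and it uses no moment of $u$ beyond the second. When $\inf\sigma>0$, it also raises the known rate $(\log R)^{1/6}$ to the optimal $(\log R)^{1/2}$. The same idea yields the companion theorems for bounded $\sigma$ and for the parabolic Anderson model.
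\end{abstract}

\maketitle

\section{Introduction and main results}

Let $W$ be a Brownian sheet on $\R_+\times\R$. We study the equation
\begin{equation}\label{she}
\frac{\partial}{\partial t}u_t(x)=\frac\varkappa2\,\frac{\partial^2}{\partial x^2}u_t(x)+\sigma(u_t(x))\,\frac{\partial^2}{\partial t\,\partial x}W(t,x)\qquad(t>0,\ x\in\R),
\end{equation}
in which $\varkappa>0$, the function $\sigma:\R\to\R$ is Lipschitz, and $u_0$ is bounded, measurable and nonrandom. With $p_t(x):=(2\pi\varkappa t)^{-1/2}\exp(-x^2/(2\varkappa t))$, its mild form is
\begin{equation}\label{mild}
u_t(x)=(p_t*u_0)(x)+\int_{(0,t)\times\R}p_{t-s}(y-x)\sigma(u_s(y))\,W(\d s\,\d y).
\end{equation}
The basic existence theorem \cite{Walsh,Dalang,CBMS} provides a unique predictable solution, continuous on $(0,\infty)\times\R$, such that
\begin{equation}\label{apriori}
\sup_{s\in[0,t]}\sup_{y\in\R}\E\bigl(|u_s(y)|^k\bigr)<\infty\qquad\text{for all $t>0$ and $k\ge2$}.
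\end{equation}
Our subject is the behavior, for a fixed $t>0$ and as $R\to\infty$, of
\[
u_t^*(R):=\sup_{x\in[-R,R]}u_t(x).
\]

Conus, Joseph and Khoshnevisan \cite{CJK} discovered that this quantity grows at a logarithmic rate under very mild conditions. Their main result \cite[Theorem 1.1]{CJK} assumes that $\inf u_0>0$ and has two parts. The first says that if $\inf\sigma>0$, then
\begin{equation}\label{old1}
\liminf_{R\to\infty}\frac{u_t^*(R)}{(\log R)^{1/6}}\ge\frac{C}{\varkappa^{1/12}}\qquad\text{a.s.}
\end{equation}
The second says that if $\sigma>0$ everywhere and, for some $\gamma\in(0,1/6)$,
\begin{equation}\label{decay}
\lim_{|z|\to\infty}\sigma(z)(\log|z|)^{(1/6)-\gamma}=\infty,
\end{equation}
then
\begin{equation}\label{old2}
\liminf_{R\to\infty}\frac{\sup_{|x|\le R}|u_t(x)|}{(\log R)^{\gamma}}\ge\frac{C}{\varkappa^{1/12}}\qquad\text{a.s.}
\end{equation}
In both parts, $C>0$ is nonrandom and independent of $\varkappa$.

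The proof in \cite{CJK} reduces the problem to constant initial data by Mueller's comparison principle. It then derives tail estimates from upper and lower bounds on all moments, with an additional truncation of $\sigma$ for the second part. Finally, it obtains approximate independence by coupling $u$ to the Picard iterates of a localized equation. This localization was developed further in \cite{CJK12,XChen,KKX}. Chen, Khoshnevisan, Nualart and Pu \cite{CKNP} later found another way to control spatial dependence, namely a Poincar\'e inequality that rests on Malliavin calculus. See also Chen and Xia \cite{ChenXia} for sublinear $\sigma$, and Pu \cite{Pu} for spatial minima.

We show that none of these tools is needed for \eqref{old1} and \eqref{old2}, and that a direct argument proves more. Define
\[
\varepsilon(R):=\min_{|z|\le R}|\sigma(z)|\qquad(R>0).
\]

\begin{theorem}\label{th:main}
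Fix $t>0$. If $\varepsilon(R)(\log R)^{1/2}\to\infty$ as $R\to\infty$, then
\begin{equation}\label{main}
\liminf_{R\to\infty}\frac{u_t^*(R)}{\varepsilon(R)(\log R)^{1/2}}\ge\Bigl(\frac{t}{\pi\varkappa}\Bigr)^{1/4}\qquad\text{a.s.}
\end{equation}
In particular:
\begin{enumerate}
\item If $\inf\sigma\ge\varepsilon_0>0$, then
\[
\liminf_{R\to\infty}\frac{u_t^*(R)}{(\log R)^{1/2}}\ge\varepsilon_0\Bigl(\frac{t}{\pi\varkappa}\Bigr)^{1/4}\qquad\text{a.s.}
\]
\item If $\sigma>0$ everywhere and \eqref{decay} holds for some $\gamma\in(0,1/6)$, then
\[
\lim_{R\to\infty}\frac{u_t^*(R)}{(\log R)^{\gamma+(1/3)}}=\infty\qquad\text{a.s.}
\]
\end{enumerate}
\end{theorem}

Thus, the left-hand sides of \eqref{old1} and \eqref{old2} are a.s.\ infinite for every $\varkappa>0$, and both inequalities hold with $C=1$, for instance. The hypothesis $\inf u_0>0$ and the absolute value in \eqref{old2} turn out to be unnecessary.

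The remaining two theorems of \cite{CJK} give two-sided bounds in special cases. They play no role in the proof of Theorem \ref{th:main}, but the method recovers them quickly, with explicit constants. The first of them shows that the exponent $1/2$ in part (1) cannot be increased.

\begin{theorem}\label{th:bdd}
Fix $t>0$ and suppose that $0<\inf\sigma\le\sup\sigma<\infty$. Then a.s., as $R\to\infty$, every limit point of
\[
\frac{u_t^*(R)}{(t/(\pi\varkappa))^{1/4}(\log R)^{1/2}}
\]
lies in $[\inf\sigma,\,100\sup\sigma]$.
\end{theorem}

\begin{theorem}\label{th:pam}
Fix $t>0$ and suppose that $\inf u_0>0$ and $\sigma(z)=cz$ for some $c>0$. Set $H(R):=(c^4t/\varkappa)^{1/3}(\log R)^{2/3}$. Then a.s.,
\[
\frac1{16}\le\liminf_{R\to\infty}\frac{\log u_t^*(R)}{H(R)}\le\limsup_{R\to\infty}\frac{\log u_t^*(R)}{H(R)}\le34.
\]
\end{theorem}

\begin{remark}
The exact limit in Theorem \ref{th:pam} is known from the work of X.~Chen \cite{XChen}. The interest of the argument below is that it requires neither localization nor a formula for the moments.
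\end{remark}

Here is the idea behind Theorem \ref{th:main}. Let $f$ be convex and Lipschitz, and zero below a level $\lambda$. Each $u_t(j)$ is the terminal value of a martingale that fluctuates at least as fast as a certain Gaussian martingale. By It\^o's formula, $f(u_t(j))$ is therefore at least a Gaussian expectation $m$ plus a stochastic integral. Sum this pathwise inequality over $j=1,\ldots,n$. The constants add up to $nm$. The stochastic integrals add up to only $O(\sqrt n)$, because heat kernels with different centers have little overlap. So once $m\gg n^{-1/2}$, some $u_t(j)$ is very likely to exceed $\lambda$.

The ingredients have a history. Comparison of convex functions of a martingale with those of a Gaussian or diffusion model goes back to Hajek \cite{Hajek}. The pathwise form that we use is the tracking-error formula of El Karoui, Jeanblanc-Picqu\'e and Shreve \cite{EJS}. The martingale in question appears in \cite[Proposition 3.6]{CJK}, where its even moments are compared with Gaussian ones; see \cite{JKM,ChenKim20} for related comparisons between SPDEs. Bounding the fluctuations of a spatial sum by means of a stochastic integral is also the strategy of \cite{CKNP}, where the integrand comes from the Clark--Ocone formula. What we add is the observation that the stochastic integral left over from the convexity comparison already does this job. Its integrand is explicit, so nothing has to be known about how $u$ depends on the noise.

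Sections \ref{sec:est} and \ref{sec:main} contain the whole proof of Theorem \ref{th:main}. They use only It\^o calculus, \eqref{mild}, and the case $k=2$ of \eqref{apriori}.

We close with some notation. The time $t>0$ is fixed, $Z$ is an auxiliary standard Brownian motion, and $\|\cdot\|_k$ is the norm of $L^k(\P)$. We put
\[
B:=\sup_{x\in\R}|u_0(x)|,\qquad S_k:=\sup_{s\in[0,t]}\sup_{y\in\R}\|\sigma(u_s(y))\|_k,
\]
both of which are finite, and
\begin{equation}\label{v}
v_s:=\int_0^s\|p_r\|_{L^2(\R)}^2\,\d r=\int_0^sp_{2r}(0)\,\d r=\sqrt{s/(\pi\varkappa)}.
\end{equation}
Our convex function is $\varphi(z):=z_+-\arctan z_+$, where $z_+:=\max(z,0)$. It is $C^2$ and satisfies
\begin{equation}\label{phi}
\varphi=0\text{ on }(-\infty,0],\qquad\varphi(1)>\tfrac15,\qquad0\le\varphi'\le1,\qquad0\le\varphi''\le1.
\end{equation}

\section{A probability estimate for the maximum}\label{sec:est}

\begin{proposition}\label{pr:key}
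Let $\varepsilon,\lambda>0$, and define
\[
m:=\tfrac15\P\{\varepsilon\sqrt{v_t}\,Z_1\ge\lambda+B+1\},\qquad
q:=\sup_{s\in[0,t]}\sup_{y\in\R}\P\{|\sigma(u_s(y))|<\varepsilon\}.
\]
Then, for every integer $n\ge1$,
\begin{equation}\label{key}
\P\Bigl\{\max_{1\le j\le n}u_t(j)\le\lambda\Bigr\}\le\frac{4S_2^2(v_t+t)}{nm^2}+\frac{\varepsilon^2v_tq}{m}.
\end{equation}
\end{proposition}

\begin{proof}
The function $F(r,z):=\E\varphi(z+Z_r-\lambda)$ is $C^{1,2}$ on $[0,\infty)\times\R$ and solves $\partial_rF=\frac12\partial_{zz}F$. By \eqref{phi}, both $\partial_zF$ and $\partial_{zz}F$ take values in $[0,1]$, and $F(\varepsilon^2v_t,z)\ge m$ whenever $z\ge-B$.

For each $j$, consider the continuous martingale
\[
M^j_s:=(p_t*u_0)(j)+\int_{(0,s)\times\R}p_{t-r}(y-j)\sigma(u_r(y))\,W(\d r\,\d y)\qquad(0\le s\le t).
\]
It satisfies $M_0^j\ge-B$ and $M_t^j=u_t(j)$. Apply It\^o's formula to $F(\varepsilon^2v_{t-s},M_s^j)$, and recall from \eqref{v} that $\partial_sv_{t-s}=-\int p_{t-s}^2(y-j)\,\d y$. This gives
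\begin{align*}
\varphi(u_t(j)-\lambda)&=F(\varepsilon^2v_t,M_0^j)+\int_0^t\partial_zF\,\d M_s^j\\
&\quad+\frac12\int_0^t\d s\;\partial_{zz}F\int_\R\d y\;p_{t-s}^2(y-j)\bigl[\sigma^2(u_s(y))-\varepsilon^2\bigr],
\end{align*}
where the derivatives of $F$ are evaluated at $(\varepsilon^2v_{t-s},M_s^j)$. The expression in square brackets is at least $-\varepsilon^2\one_{\{|\sigma(u_s(y))|<\varepsilon\}}$. Summing over $j$, we obtain
\begin{equation}\label{path}
\sum_{j=1}^n\varphi(u_t(j)-\lambda)\ge nm+N-D\qquad\text{a.s.},
\end{equation}
where $N$ is the sum of the $n$ stochastic integrals and
\[
D:=\frac{\varepsilon^2}{2}\sum_{j=1}^n\int_0^t\d s\int_\R\d y\;p_{t-s}^2(y-j)\one_{\{|\sigma(u_s(y))|<\varepsilon\}}.
\]

By \eqref{v}, $\E D\le\frac12n\varepsilon^2v_tq$. Next, $N$ is a single Walsh integral, whose integrand is at most $|\sigma(u_s(y))|\sum_{j=1}^np_{t-s}(y-j)$ in absolute value. The isometry and the semigroup property therefore yield
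\[
\E(N^2)\le S_2^2\int_0^t\sum_{i,j=1}^np_{2s}(i-j)\,\d s\le S_2^2\,n\int_0^t\bigl(p_{2s}(0)+1\bigr)\,\d s=S_2^2\,n(v_t+t).
\]
The second inequality holds because $p_{2s}(x)$ decreases in $|x|$, so that its sum over the nonzero integers is at most $\int p_{2s}=1$.

If $\max_{j\le n}u_t(j)\le\lambda$, then the left-hand side of \eqref{path} vanishes, and hence $|N|\ge nm/2$ or $D\ge nm/2$. The inequalities of Chebyshev and Markov bound the probabilities of these two events by the two terms in \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Fix $\alpha\in(0,1)$, and apply Proposition \ref{pr:key} with
\[
\varepsilon:=\varepsilon(n),\qquad\lambda=\lambda_n:=\alpha\,\varepsilon(n)(v_t\log n)^{1/2}.
\]
By hypothesis $\lambda_n\to\infty$. Since $\log\P\{Z_1\ge z\}\sim-z^2/2$ as $z\to\infty$,
\[
m=\tfrac15\P\bigl\{Z_1\ge(\alpha+o(1))(\log n)^{1/2}\bigr\}=n^{-\alpha^2/2+o(1)}.
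\]
Also, $|\sigma(u_s(y))|<\varepsilon(n)$ forces $|u_s(y)|>n$, so $q=O(n^{-2})$ by \eqref{apriori} and Chebyshev's inequality. Because $\varepsilon(n)\le|\sigma(0)|$, we conclude from \eqref{key} that
\[
\P\{u_t^*(n)\le\lambda_n\}\le n^{-1+\alpha^2+o(1)}+n^{-2+\alpha^2/2+o(1)}.
\]
This is summable along $n=2^i$. By the Borel--Cantelli lemma, a.s., $u_t^*(2^i)>\lambda_{2^i}$ for all large $i$. For such $i$ and $2^i\le R<2^{i+1}$, the monotonicity of $u_t^*$ and $\varepsilon$ gives
\[
u_t^*(R)\ge\alpha\,\varepsilon(R)\bigl(v_t\log(R/2)\bigr)^{1/2}.
\]
Let $R\to\infty$, and then $\alpha\uparrow1$ along a sequence, to obtain \eqref{main}.

Part (1) follows because $\varepsilon(R)\ge\varepsilon_0$. For part (2), let $L>0$ be arbitrary. By \eqref{decay}, there is $z_0>1$ such that
\[
\varepsilon(R)\ge\min\bigl\{\varepsilon(z_0),\,L(\log R)^{\gamma-(1/6)}\bigr\}\qquad\text{for all }R\ge z_0.
\]
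Here $\varepsilon(z_0)>0$, as $\sigma$ is positive and continuous. Hence $\varepsilon(R)(\log R)^{(1/6)-\gamma}\to\infty$, and \eqref{main} applies and gives the assertion. \qed

\section{Proof of Theorem \ref{th:bdd}}

The lower bound is part (1) of Theorem \ref{th:main}. The upper bound is a standard chaining estimate, which we state in a form that also serves the next section.

We use the Burkholder--Davis--Gundy inequality with the constant of Carlen and Kr\'ee \cite{CK}: if $M$ is a continuous martingale with $M_0=0$ and $k\ge2$, then $\|M_t\|_k^2\le4k\|\langle M\rangle_t\|_{k/2}$. Together with Minkowski's inequality, it implies that for predictable $\Phi$,
\begin{equation}\label{bdg}
\Bigl\|\int_{(0,t)\times\R}\Phi\,\d W\Bigr\|_k^2\le4k\int_0^t\d s\int_\R\d y\;\|\Phi_s(y)\|_k^2.
\end{equation}

\begin{lemma}\label{lem:upper}
For all real $k\ge4$ and $R\ge1$,
\[
\P\bigl\{u_t^*(R)>B+13S_k(kv_t)^{1/2}R^{2/k}\bigr\}\le\Bigl(1+\frac{2R}{\varkappa v_t}\Bigr)R^{-2}.
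\]
\end{lemma}

\begin{proof}
Let $I(x)$ be the stochastic integral in \eqref{mild}, and set $A:=2S_k(kv_t)^{1/2}$ and $\ell_0:=\varkappa v_t$. Plancherel's theorem gives
\[
\int_0^\infty\|p_s(\cdot-x)-p_s(\cdot-x')\|_{L^2(\R)}^2\,\d s=\frac{|x-x'|}{\varkappa}.
\]
By \eqref{bdg}, then, $\|I(x)\|_k\le A$ and $\|I(x)-I(x')\|_k\le A(|x-x'|/\ell_0)^{1/2}$.

Let $J$ be an interval of length $\ell_0$, and let $\Delta_0$ be the value of $|I|$ at its left endpoint. For $i\ge1$, divide $J$ into $2^i$ equal pieces, and let $\Delta_i$ be the largest absolute increment of $I$ across a piece. Then $\|\Delta_i\|_k\le2^{i/k}2^{-i/2}A\le2^{-i/4}A$. Binary expansion and continuity show that $\sup_J|I|\le\sum_{i\ge0}\Delta_i$, whence
\[
\Bigl\|\sup_J|I|\Bigr\|_k\le\frac{A}{1-2^{-1/4}}\le13S_k(kv_t)^{1/2}.
\]
Cover $[-R,R]$ by at most $1+2R/\ell_0$ such intervals, and apply Markov's inequality on each one.
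\end{proof}

If $\sigma$ is positive and bounded, then $S_k\le\sup\sigma$. Take $k:=\log R$, so that $13R^{2/k}=13\e^2<100$. The bound in Lemma \ref{lem:upper} is summable along $R=2^i$. The Borel--Cantelli lemma and monotonicity complete the proof of Theorem \ref{th:bdd}. \qed

\section{Proof of Theorem \ref{th:pam}}

\subsection{The upper bound}
We bound the moments as in Foondun and Khoshnevisan \cite{FK}. For $k\ge4$, let $\beta:=32c^4k^2/\varkappa$ and
\[
\Theta:=\sup_{s\in[0,t]}\sup_{y\in\R}\e^{-\beta s}\|u_s(y)\|_k,
\]
which is finite by \eqref{apriori}. From \eqref{mild} and \eqref{bdg},
\[
\Theta\le B+2c\sqrt k\,\Theta\Bigl(\int_0^\infty\e^{-2\beta r}p_{2r}(0)\,\d r\Bigr)^{1/2}=B+\frac{2c\sqrt k\,\Theta}{(8\varkappa\beta)^{1/4}}=B+\frac\Theta2.
\]
Hence $S_k\le2cB\e^{\beta t}$. For large $R$, apply Lemma \ref{lem:upper} with $k:=(\log R)/H(R)$. Then $\beta t=32H(R)$ and $R^{2/k}=\e^{2H(R)}$, so
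\[
\P\bigl\{u_t^*(R)>B+26cB(kv_t)^{1/2}\e^{34H(R)}\bigr\}=O(1/R).
\]
The upper bound follows from the Borel--Cantelli lemma along $R=2^i$ and monotonicity.

\subsection{The lower bound}
We repeat the argument of Proposition \ref{pr:key}, with geometric Brownian motion in place of $Z$ and with local averages of $u$ in place of its values. Testing against such bumps is a version of Kaplan's eigenfunction method \cite{Kaplan}, which was applied to SPDEs in \cite{BG,KK}. We need one more classical fact: if $\sigma(0)=0$ and $u_0\ge0$, then $u\ge0$ a.s.; see \cite{Mueller} or \cite[Theorem 1.1]{ChenKim17}.

Let $0<\ell\le R$ and $\lambda>0$, and put $n:=\lfloor R/\ell\rfloor$. For $1\le j\le n$, define
\[
\psi_j(y):=\frac{3\pi}{4\ell}\,|\sin(\pi y/\ell)|^3\,\one_{[(j-1)\ell,j\ell]}(y),\qquad X_s^j:=\int_\R\psi_j(y)u_s(y)\,\d y.
\]
Each $\psi_j$ is a $C^2$ probability density, with $\psi_j\le3/\ell$ and $\psi_j''\ge-3\pi^2\ell^{-2}\psi_j$. The weak form of \eqref{she}, which follows from \eqref{mild} by the stochastic Fubini theorem \cite{Walsh}, reads
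\[
\d X_s^j=\frac\varkappa2\Bigl(\int_\R\psi_j''u_s\,\d y\Bigr)\d s+\d N_s^j,\qquad N_s^j:=c\int_{(0,s)\times\R}\psi_j(y)u_r(y)\,W(\d r\,\d y).
\]
Set $a:=c^2/\ell$ and $b:=3\pi^2\varkappa/(2\ell^2)$. Nonnegativity of $u$ and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{coef}
\frac\varkappa2\int_\R\psi_j''u_s\,\d y\ge-bX_s^j,\qquad\frac{\d\langle N^j\rangle_s}{\d s}=c^2\int_\R\psi_j^2u_s^2\,\d y\ge a(X_s^j)^2.
\end{equation}

Now define
\[
\Gamma_r:=\exp\bigl\{\sqrt a\,Z_r-(b+\tfrac12a)r\bigr\},\qquad G(r,z):=\E\varphi(z\Gamma_r-\lambda).
\]
Then $G$ is $C^{1,2}$ and solves $\partial_rG=-bz\,\partial_zG+\frac12az^2\partial_{zz}G$. Moreover, $\partial_{zz}G\ge0$ and $0\le\partial_zG\le\E\Gamma_r\le1$. By It\^o's formula and \eqref{coef}, the drift of $G(t-s,X_s^j)$ is nonnegative. With $m:=G(t,\inf u_0)$, it follows that
\[
\sum_{j=1}^n\varphi(X_t^j-\lambda)\ge nm+\sum_{j=1}^n\int_0^t\partial_zG(t-s,X_s^j)\,\d N_s^j.
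\]
The supports of the $\psi_j$ do not overlap, so these stochastic integrals are orthogonal. Each has variance at most $tS_2^2\int\psi_j^2\le3tS_2^2/\ell$. The left-hand side vanishes when $u_t^*(R)\le\lambda$, so Chebyshev's inequality yields
\begin{equation}\label{keypam}
\P\{u_t^*(R)\le\lambda\}\le\frac{3tS_2^2}{n\ell m^2}\le\frac{6tS_2^2}{Rm^2}.
\end{equation}

It remains to choose the parameters. For large $R$, let
\[
h:=H(R)/16,\qquad\lambda:=\e^h,\qquad\ell:=4(\varkappa t/h)^{1/2}.
\]
Then $bt=3\pi^2h/32<0.93h$ and $at=\frac14c^2(th/\varkappa)^{1/2}=o(h)$, while $4h^2/(at)=\frac14\log R$. Therefore, by \eqref{phi}, for large $R$,
\[
5m\ge\P\Bigl\{\Gamma_t\ge\frac{\lambda+1}{\inf u_0}\Bigr\}\ge\P\{\sqrt{at}\,Z_1\ge2h\}=\P\bigl\{Z_1\ge\tfrac12(\log R)^{1/2}\bigr\}=R^{-1/8+o(1)}.
\]
Now \eqref{keypam} shows that $\P\{u_t^*(R)\le\e^{H(R)/16}\}\le R^{-3/4+o(1)}$. The Borel--Cantelli lemma along $R=2^i$ and monotonicity finish the proof. \qed

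\end{document}
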